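# Two finalists are optimal: a short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Li, Li, Qi and Yu proved that, in a large contest with a shortlist and a public cut-off, the expected highest performance is maximized by two finalists and one prize. We deduce this in a few lines from the fact that the best of $m$ independent draws beats $m-1$ fresh draws with probability $m/(2m-1)$. The proof treats all prize vectors at once, needs no density, and gives an explicit condition for exact optimality.

## 1. The theorem

We use the model of [1]. There are $n\ge3$ contestants with independent private abilities drawn from $F$. The distribution function $F$ is continuous and strictly increasing on its support $[a,\bar x]$, where $0\le a<\bar x<\infty$. Write $X_1>\dots>X_n$ for the ordered abilities.

The designer fixes a shortlist size $m\in\{2,\dots,n\}$ and prizes $V_1\ge\dots\ge V_m\ge0$ with $\sum_l V_l\le1$. The $m$ ablest contestants become finalists, and the cut-off $y=X_{m+1}$ is announced. The case $m=n$, with $y=a$, is the contest without pre-selection.

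A finalist of ability $x$ chooses a performance $e\ge0$ at cost $e/x$. Prizes are awarded in order of performance, with ties broken uniformly at random. (A budget $B$ and cost $ke/x$ only multiply all performances by $B/k$.)

Let $H_n(m,V)$ be the expected highest performance in the symmetric equilibrium. Let $W_n(m)$ be its value for the winner-take-all prizes $V=(1,0,\dots,0)$.

**Theorem 1.** *If $\mathbb E X_3>\frac9{10}\bar x$, which holds for all sufficiently large $n$, then $m=2$, $V=(1,0)$ is the unique maximizer of $H_n(m,V)$. Moreover, for every $n\ge3$,*

$$\tfrac23\,\mathbb E X_3\le W_n(2)\le\tfrac23\,\bar x,$$

*and so the optimal value tends to $\frac23\bar x$.*

### Previous work

The asymptotic optimality of two finalists and the limit $\frac23\bar x$ form the main theorem of Liu, Li, Li, Qi and Yu [1, Theorem 2]. They also assume a continuous positive density and a bounded derivative of $F^{-1}$. Theirs is the only proof I know. It has four stages:

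1. Reduce to contests whose nonzero prizes are equal.
2. Reduce to one prize, using a monotone-ratio lemma, beta integrals and an induction on a factorial inequality.
3. Write $W_n(m)$ as a triple integral and express it through incomplete beta functions.
4. Estimate those functions uniformly in $m$, using Taylor expansion and Stirling's formula, and bound the integral on three regions.

Without pre-selection, winner-take-all is known to be optimal for total performance (Moldovanu and Sela [2]) and for highest performance (Chawla, Hartline and Sivan [3]). Optimality of two finalists has also been shown in models where the cut-off is not disclosed [4, 5]. Those models have different beliefs and equilibria.

### What is new

The contribution is the proof in Section 3, which replaces all four stages by one symmetry argument. The constant $m/(2m-1)$ comes out of an integration in [1], and implicitly in [3]. Here it is read as a probability, and it bounds every prize vector directly.

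The only other ingredient is the classical equilibrium formula, from which [1] also starts. It is proved in Section 2, so no outside result is used.

The rest of the paper is not needed for Theorem 1. Section 4 gives short proofs of the companion results of [1]. The appendix extends their result for the uniform distribution and every $n$ to all quasi-regular distributions.

## 2. The equilibrium

This section is standard; see Myerson [6] and Moldovanu and Sela [2].

Fix a set of $m$ contestants and the abilities of everyone else, with maximum $y$. The set is the shortlist exactly when each of its members has ability above $y$. This is a product event. So, given $y$, the finalists' unordered abilities are independent with distribution function

$$P(x)=\frac{F(x)-F(y)}{1-F(y)},\qquad y\le x\le\bar x.$$

Let $Q(x)$ be the expected prize of ability $x$ when it is ranked against $m-1$ independent draws from $P$. Thus $Q(y)=V_m$.

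**Lemma.** *Given $y$, the unique symmetric equilibrium is $b(x)=\int_y^x t\,dQ(t)$. In particular, $b$ is nondecreasing and*

$$y\,\bigl(Q(x)-V_m\bigr)\le b(x)\le\bar x\,Q(x).\tag{1}$$

*Proof.* If $V_1=V_m$, performance earns nothing and $b=0$. Otherwise $Q$ and $b$ are continuous and strictly increasing. Multiply the payoff of type $x$ by $x$, so that it becomes $x\cdot(\text{prize})-e$.

Against $b$, a type $x$ who performs $b(z)$ gets $xV_m+\int_y^z(x-t)\,dQ(t)$, which is largest at $z=x$. Performing more than $b(\bar x)$ only adds cost. So $b$ is an equilibrium.

Conversely, let $\beta$ be a symmetric equilibrium, and let $R(x)$ be the expected prize of type $x$ in it. Types $s<t$ do not want to imitate each other, so

$$s\,\bigl(R(t)-R(s)\bigr)\le\beta(t)-\beta(s)\le t\,\bigl(R(t)-R(s)\bigr).$$

Hence $R$ and $\beta$ are nondecreasing. If $\beta$ were constant on an interval, all finalists would tie there with positive probability, and an arbitrarily small increase would gain a fixed amount. So $\beta$ is strictly increasing and $R=Q$. Summing the display over fine partitions shows that $\beta-b$ is constant. Performing $0$ secures $V_m$, so $0\le\beta(s)\le s(Q(s)-V_m)\to0$ as $s\downarrow y$. The constant is therefore $0$. ∎

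## 3. Proof of Theorem 1

The highest performance is $b(X_1)$. Given $y$, imagine a rematch in which $X_1$ is ranked against $m-1$ *fresh* draws from $P$. Its expected prize in the rematch is $\mathbb E[Q(X_1)\mid y]$.

Now $X_1$ is itself the best of $m$ draws from $P$. It wins the rematch exactly when the largest of all $2m-1$ draws is among the original $m$. By symmetry, this has probability

$$p=\frac m{2m-1}>\frac12 .$$

**Three or more finalists.** Losing the rematch pays at most $V_2$. By (1), for every prize vector,

$$H_n(m,V)\le\bar x\,\bigl(pV_1+(1-p)V_2\bigr)\le p\,\bar x\le\tfrac35\,\bar x .$$

**Two finalists.** Here $Q=V_2+(V_1-V_2)P$, so $b$ is proportional to $V_1-V_2$, and $V=(1,0)$ is the unique best choice. For this choice $\mathbb E[Q(X_1)\mid y]=p=\frac23$. Since $y=X_3$, (1) gives

$$\tfrac23\,\mathbb EX_3\le W_n(2)\le\tfrac23\,\bar x .$$

If $\mathbb EX_3>\frac9{10}\bar x$, the left side exceeds $\frac35\bar x$, so this contest beats every other. Finally, for each $t<\bar x$, the probability that at least three of the $n$ abilities exceed $t$ tends to $1$. Hence $\mathbb EX_3\to\bar x$. ∎

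## 4. The companion results

The same fresh draws give the uniform limit in the proof of [1, Theorem 2], together with Propositions 3, 5 and 6 and Theorems 3 and 4 of [1]. The case $m=n$ of part (b) is the winner-take-all theorem of [3].

**Theorem 2.** *Let $2\le m\le n$.*

**(a)** *We have $0\le\frac m{2m-1}\bar x-W_n(m)\le\bar x-\mathbb EX_2$. Thus the difference tends to $0$ uniformly in $m$.*

**(b)** *Winner-take-all is the unique maximizer of $V\mapsto H_n(m,V)$.*

**(c)** *The ratio of the optimal highest performances with and without pre-selection tends to $4/3$.*

**(d)** *Expected total performance is $\sum_{l<m}l(V_l-V_{l+1})\,\mathbb EX_{l+1}$. Winner-take-all maximizes it, with value $\mathbb EX_2$ for every $m$.*

*Proof.* Let $Y_1>\dots>Y_{m-1}$ be the fresh draws. Ability $x$ ranks in the top $l$ exactly when $Y_l<x$. So $Q(x)=V_m+\sum_{l<m}(V_l-V_{l+1})\Pr(Y_l<x\mid y)$, and the Lemma becomes

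$$b(x)=\sum_{l<m}(V_l-V_{l+1})\,\mathbb E\bigl[Y_l\mathbf 1_{Y_l<x}\mid y\bigr].\tag{2}$$

In particular, $W_n(m)=\mathbb E[Y_1\mathbf 1_{Y_1<X_1}]$.

Delete one finalist at random and let $Z$ be the best remaining ability. Then $X_2\le Z\le X_1$. Given $y$, the variables $Z$ and $Y_1$ are independent and identically distributed.

(a) We have $p\bar x-W_n(m)=\mathbb E[(\bar x-Y_1)\mathbf 1_{Y_1<X_1}]$. This lies between $0$ and $\bar x-\mathbb EY_1$, and $\mathbb EY_1=\mathbb EZ\ge\mathbb EX_2$.

(b) Section 3 covers $m=2$, so let $m\ge3$. Reveal the fresh draws one at a time until one exceeds $t$. For $Y_2>t$, one of the at most $m-2$ remaining draws must also exceed $t$. Hence

$$\Pr(Y_2>t\mid y)\le\Pr(Y_1>t\mid y)^2=\Pr\bigl(\min(Y_1,Z)>t\mid y\bigr).$$

It follows that

$$\mathbb EY_2\le\mathbb E\min(Y_1,Z)=2\,\mathbb E[Y_1\mathbf 1_{Y_1<Z}]<2W_n(m).$$

The last inequality is strict because $Z<Y_1<X_1$ has positive probability. Since $Y_l\le Y_2$ for $l\ge2$, (2) gives

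$$H_n(m,V)\le(V_1-V_2)W_n(m)+V_2\,\mathbb EY_2\le(V_1+V_2)W_n(m)\le W_n(m).$$

Equality throughout forces $V_2=0$ and $V_1=1$.

(c) By (b), the optimum without pre-selection is $W_n(n)$, which tends to $\frac12\bar x$ by (a). By Theorem 1, the optimum with pre-selection tends to $\frac23\bar x$.

(d) In (2), take the $Y_l$ to be the abilities of the finalist's actual rivals. Then $Y_l<x$ exactly when she is one of the top $l$, and in that case $Y_l=X_{l+1}$. Summing over finalists gives the formula. The weights $l(V_l-V_{l+1})$ are nonnegative and sum to $\sum_lV_l-mV_m\le1$. So the total is at most $\mathbb EX_2$, and winner-take-all attains this. ∎

**Rates.** Under the hypotheses of [1], $F^{-1}$ is $L$-Lipschitz for some $L$. Then

$$\bar x-\mathbb EX_k\le L\,\mathbb E[1-F(X_k)]=\frac{kL}{n+1}.$$

So two finalists are exactly optimal once $n+1>30L/\bar x$, and the error in (a) is at most $2L/(n+1)$.

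## Appendix. An extension to every $n$

For small $n$, two finalists need not be optimal; see the numerical example in [1, Appendix C]. Optimality for every $n$ is proved in [1, Proposition 4] for uniform abilities. We extend this to a much larger class.

Following Feng and Jin [7], call $F$ *quasi-regular* if $x(1-F(x))/F(x)$ is nonincreasing. This class contains all distributions that are regular in Myerson's sense [7]. For the uniform distribution on $[0,\bar x]$, the ratio is $\bar x-x$.

**Theorem 3.** *If $F$ is as in Section 1 and is quasi-regular, then $m=2$, $V=(1,0)$ is the unique maximizer of $H_n$ for every $n\ge3$.*

*Proof.* By Theorem 2(b), it suffices to show $W_n(2)>W_n(m)$ for $3\le m\le n$. Let $y$ and $P$ refer to shortlist size $m$. Put $U=P(X_2)$ and $T=P(X_3)$. Given $y$, these are the second and third largest of $m$ independent uniforms on $[0,1]$.

*Step 1: a formula for the difference.* By (2), $W_n(m)=\mathbb E[Y_1(1-P(Y_1)^m)]$. Given $y$, the densities of $P(Y_1)$ and $U$ are $(m-1)u^{m-2}$ and $m(m-1)u^{m-2}(1-u)$. This gives the first formula below. The second is the same formula for two finalists, where the cut-off is $X_3$ and $U$ is replaced by $(U-T)/(1-T)$:

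$$W_n(m)=\mathbb E\Bigl[X_2\,\frac{1+U+\dots+U^{m-1}}m\Bigr],\qquad W_n(2)=\mathbb E\Bigl[X_2\Bigl(1-\frac{1-U}{2(1-T)}\Bigr)\Bigr].\tag{3}$$

Given $y$ and $U$, the variable $T$ is the largest of $m-2$ uniforms on $[0,U]$, so its $j$th moment is $\frac{m-2}{m-2+j}U^j$. Expanding in geometric series yields

$$W_n(2)-W_n(m)=\mathbb E\bigl[X_2(1-U)D(U)\bigr],$$

where

$$D(u)=\sum_{j\ge0}d_ju^j,\qquad d_j=\frac{\max(m-1-j,\,0)}m-\frac{m-2}{2(m-2+j)} .$$

*Step 2: one sign change.* We have $d_0>0$. The sequence $d_j$ is concave on $0\le j\le m-1$ and negative for $j\ge m-1$. So there is a $k\ge1$ with $d_j>0$ exactly when $j<k$. Then $u^{-k}D(u)$ decreases strictly from $+\infty$ to $-\infty$ on $(0,1)$. Thus $D$ is positive to the left of some $u_0\in(0,1)$ and negative to its right.

The function

$$g(x)=\frac{x(1-P(x))}{P(x)}=\frac{x(1-F(x))}{F(x)}\cdot\frac{F(x)}{F(x)-F(y)}$$

is positive and nonincreasing on $(y,\bar x)$. Therefore

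$$\mathbb E\bigl[X_2(1-U)D(U)\mid y\bigr]=\mathbb E\bigl[g(X_2)\,UD(U)\mid y\bigr]\ge g\bigl(P^{-1}(u_0)\bigr)\,\mathbb E[UD(U)].$$

It remains to show $\mathbb E[UD(U)]>0$.

*Step 3: the extreme case.* The number $\mathbb E[UD(U)]$ is the second expression in (3) minus the first, with $X_2$ replaced by $U/(1-U)$. Uniform order statistics satisfy

$$\mathbb E\frac1{1-U}=m,\qquad\mathbb E\frac1{1-T}=\frac m2,\qquad\mathbb E\frac{1-U}{1-T}=\frac23 .$$

With $S_m=\sum_{j=m}^{2m-1}1/j$, we obtain

$$\mathbb E[UD(U)]=\Bigl(\frac{3m}4-\frac23\Bigr)-(m-1)S_m=\frac1{12}-(m-1)\Bigl(S_m-\frac34\Bigr).$$

The subtracted term is $\frac1{15}$ for $m=3$ and $\frac1{35}$ for $m=4$. It is negative for $m\ge5$, because $S_m$ is decreasing and $S_5-\frac34=\frac1{105}-\frac1{72}<0$. So $\mathbb E[UD(U)]>0$. ∎

## References

1. H. Liu, N. Li, W. Li, Q. Qi and C. Yu. When everyone can submit: designing contests with transparent pre-selection. arXiv:2602.11914, 2026.
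2. B. Moldovanu and A. Sela. The optimal allocation of prizes in contests. *American Economic Review* 91 (2001), 542–558.
3. S. Chawla, J. D. Hartline and B. Sivan. Optimal crowdsourcing contests. *Games and Economic Behavior* 113 (2019), 80–96. arXiv:1111.2893.
4. F. Sun, Y. Sun, C. Yan and L. Jin. Restricting entries to all-pay contests. EC 2024. arXiv:2205.08104.
5. H. Liu, N. Li, W. Li, Q. Qi and C. Yu. Optimal contest design with entry restriction. arXiv:2502.09014, 2025.
6. R. B. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
7. Y. Feng and Y. Jin. Beyond regularity: simple versus optimal mechanisms, revisited. arXiv:2411.03583, 2024.
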